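# Exact dilution factors and all-time localization on the Arnold web of Bose-Hubbard clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an analytic theory of the correspondence between the classical Arnold web and the quantum state space of a few-well Bose-Einstein condensate. Consider any connected network of wells with rational hopping ratios, $N\to\infty$ particles, and $K/U=\lambda N^\gamma$ with $0\le\gamma<1$. We prove that all but a vanishing fraction of the eigenstates are localized near a single occupation pattern and its symmetry images. This holds without disorder, for all $\lambda$ outside a set of Hausdorff dimension zero. At fixed $K/U$, the dilution factor of a typical Fock state converges to an explicit sum of Bessel amplitudes. On a primary resonance between macroscopically occupied wells it is $O(N^{-1/3}\log N)$. For the trimer-monomer model we obtain closed forms for the dilution factor ratio, previously known only numerically, and for the long-time distribution of the trimer population.

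## 1. Introduction

The classical limit of the Bose-Hubbard Hamiltonian for a trapped condensate becomes richer with each added well. Two wells give integrable motion and three allow chaos. With four wells there are three degrees of freedom, and the nonlinear resonances intersect to form an Arnold web. Khripkov, Vardi and Cohen used such a system, a trimer weakly coupled to a monomer, as a minimal model of thermalization [1,2].

Karmakar and Keshavamurthy [3] found that the web is visible in the quantum state space of this model. For $N=40$ they computed the dilution factors of Fock states with and without the monomer. The ratio of the two is small along the monomer resonances and close to one elsewhere. They had seen a similar picture in a model of molecular vibrations [4]. These studies are numerical, as is recent work on the eigenstates of larger rings and chains [5]. To our knowledge, no formula for the map has been derived, and its behaviour at large $N$ has not been established.

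The difficulty is that the dilution factor depends on the true eigenstates. Perturbation theory provides only approximate eigenstates, called quasimodes [6], and bounds valid for long but finite times [7]. Dynamical tunneling can mix two quasimodes of nearly equal energy however far apart they are. This is also the obstacle to Percival's conjecture [8] that regular eigenstates live on individual tori.

Following an idea of Hassell [9], Gomes and Hassell [10] separated the quasi-energies by varying a parameter. In two degrees of freedom they obtained eigenfunctions with positive mass on a torus. Their argument needs a nondegenerate first-order energy shift, and in the Bose-Hubbard model that shift is zero. Asch and Knauf [11] proved concentration of most high-energy Bloch eigenfunctions, using the quasimomentum as a parameter. Here there is no such parameter, and the unperturbed levels are massively degenerate.

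In this article we prove the correspondence observed in [3] in the limit of large $N$, compute the limiting map, and extend both to arbitrary networks. We follow the scheme of [10], which separates quasi-energies and then counts eigenvalues. The new ingredient is a rigidity property: finitely many perturbation coefficients determine a typical Fock state up to symmetry. It allows us to identify almost all eigenstates completely, in any number of degrees of freedom.

## 2. Theory and Methods

### 2.1. The model Hamiltonian and the dilution factor

Consider $L\ge3$ wells on a connected graph. In units of the interaction $U$,

$$
H=\frac12\sum_j\hat n_j^2-\frac\kappa2\sum_{i\ne j}w_{ij}\,a_i^\dagger a_j,\qquad \kappa=K/U. \tag{1}
$$

The weights $w_{ij}=w_{ji}$ are positive on edges and zero otherwise. The model of [3] has $w_{12}=w_{13}=1$ and $w_{01}=w_{02}=w_{03}=K_c/K$. We assume:

**(W)** For each $d$ there is a $C_d$ such that every integer polynomial $Q$ of degree at most $d$, with coefficients bounded by $h\ge2$, has $Q(w)=0$ or $|Q(w)|\ge h^{-C_d}$.

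Rational weights satisfy (W), including the value $K_c/K=1/2$ used in [3]. Algebraic weights satisfy it by Liouville's inequality.

We use the following notation.

- $\Lambda_N$ is the set of occupation vectors $n$ with $\sum n_j=N$.
- $\mathcal L=\{k\in\mathbb Z^L:\sum k_j=0\}$, with $|k|=\sum|k_j|$ and unit vectors $e_j\in\mathbb Z^L$.
- $\Gamma$ is the group of site permutations preserving $w$.
- Constants $C$ may depend on fixed parameters, but never on $N$ or $n$.

An asymptotic relation holds for *typical* $n$ if, for every $\epsilon>0$, it holds to accuracy $\epsilon$ outside a fraction of $\Lambda_N$ that tends to zero.

As in [3] we use the symmetric basis. Let $|n\rangle_s$ be the normalized sum of the Fock states in the orbit $\Gamma n$. Let $\Psi_\alpha$ be an orthonormal eigenbasis of the $\Gamma$-invariant sector. The dilution factor is

$$
\sigma_n=\sum_\alpha|\langle\Psi_\alpha|n\rangle_s|^4 .
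$$

For the four-site model, the dilution factor ratio (DFR) is $\tilde\sigma_n=\sigma_n(K_c)/\sigma_n(K_c=0)$. The uncoupled eigenstates are taken to have definite trimer population $x=n_1+n_2+n_3$.

### 2.2. Nonlinear resonances and Bessel amplitudes

The zeroth-order classical frequencies are the occupations themselves. The web therefore consists of the planes $k\cdot n=0$ with $0\ne k\in\mathcal L$. The *primary* resonances are the planes $n_i=n_j$ with $ij$ an edge. Away from them, define

$$
z_{ij}=\kappa w_{ij}\frac{\sqrt{n_in_j}}{n_i-n_j},\qquad S(\theta)=\sum_{\text{edges }ij}z_{ij}\sin(\theta_i-\theta_j),
$$

$$
e^{iS(\theta)}=\sum_{k\in\mathcal L}\mathcal J_k\,e^{ik\cdot\theta},\qquad B(n)=\sum_{k\in\mathcal L}\mathcal J_k^4 . \tag{2}
$$

The $\mathcal J_k$ are real because $S$ is odd. They are the multidimensional version of the Wannier-Stark amplitudes [12]. On a tree they are products of ordinary Bessel functions $J_m(z_{ij})$. At fixed $\kappa$, the function $B$ depends only on $n/N$.

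We need one estimate. Write $\langle\cdot\rangle$ for the average over angles, and $\theta_e=\theta_a-\theta_b$ for an edge $e=ab$. For real numbers $\alpha_e$ and every edge $ab$,

$$
\mathcal A(\alpha):=\Big\langle \exp\Big(i\sum_e\alpha_e\cos\theta_e\Big)\Big\rangle,\qquad |\mathcal A(\alpha)|^2\le C\min(1,|\alpha_{ab}|^{-1}). \tag{3}
$$

Indeed, the average over $\theta_a$ has modulus $|J_0(|\alpha_{ab}e^{i\theta_b}+\beta|)|$, where $\beta$ does not depend on $\theta_b$. Now use $|J_0(y)|\le Cy^{-1/2}$ and $|\alpha_{ab} e^{i\theta_b}+\beta|\ge|\alpha_{ab}\sin(\theta_b-\arg\beta)|$, and average over $\theta_b$.

The series $\sum_k\mathcal J_k^2e^{ik\cdot\phi}$ equals $\langle e^{iS(\theta+\phi/2)-iS(\theta-\phi/2)}\rangle$. This is $\mathcal A(\alpha)$ with $\alpha_e=2z_e\sin(\phi_e/2)$. Parseval's identity and (3) give, for every edge,

$$
0<B(n)=\langle|\mathcal A|^2\rangle_\phi\le C\,\frac{\log(2+|z_{ab}|)}{|z_{ab}|}. \tag{4}
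$$

Thus, in the interior of the simplex of occupations, $B$ is smooth and positive off the primary resonances and tends to zero on them.

### 2.3. Construction of the quasimodes

We use logarithmic perturbation theory [13] in the Bargmann representation. There $a_j^\dagger=\xi_j$, $a_j=\partial/\partial\xi_j$, and $\xi^m$ represents $\sqrt{m!}\,|m\rangle$. Put $\partial_j=\xi_j\,\partial/\partial\xi_j$ and $E_0=n\cdot n/2$. Then $(H-E)\xi^ne^F=\varrho\,\xi^ne^F$, where

$$
\varrho=E_0-E+n\cdot\partial F+\tfrac12\partial\cdot\partial F+\tfrac12\partial F\cdot\partial F-\frac\kappa2\sum_{i\ne j} w_{ij}\frac{\xi_i}{\xi_j}(n_j+\partial_jF).
$$

Insert $F=\sum_{p\ge1}\kappa^pF_p$ and $E=\sum_{p\ge0}\kappa^pE_p$, where $F_p=\sum_{k\ne0}F_{p,k}\xi^k$ and $F_0=0$. Setting $\varrho=0$ order by order gives

$$
F_{p,k}=\frac{G_{p,k}}{\Delta_k},\qquad E_p=-G_{p,0},\qquad \Delta_k=k\cdot n+\tfrac12k\cdot k,
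$$

$$
G_p=\frac12\sum_{i\ne j}w_{ij}\frac{\xi_i}{\xi_j}\big(n_j\delta_{p1}+\partial_jF_{p-1}\big)-\frac12\sum_{q=1}^{p-1}\partial F_q\cdot\partial F_{p-q}. \tag{5}
$$

Only $k\in\mathcal L$ with $|k|\le2p$ occur at order $p$. Each $E_p(n)$ is $\Gamma$-invariant. It is a polynomial with rational coefficients in $n$, $w$ and the $1/\Delta_k$. With $d_e=n_a-n_b$ and $y_e=n_a+n_b$ for $e=ab$, the first terms are

$$
F_1=\sum_{i\neq j}\frac{w_{ij}n_j}{2(n_i-n_j+1)}\frac{\xi_i}{\xi_j},\qquad E_1=0,\qquad E_2=\sum_e\frac{w_e^2}{8}\Big[1+\frac{(y_e+1)^2}{d_e^2-1}\Big]. \tag{6}
$$

From now on $\kappa=\lambda N^\gamma$, with $0\le\gamma<1$ and $0<\lambda\le\lambda_0$. We set $R=N^{(1+\gamma)/2}$. Call $n$ *$(P,D)$-nonresonant* if all $n_j\ge D$ and $|k\cdot n|\ge D$ for all $k\in\mathcal L$ with $0<|k|\le2P$. For $D\geq1$ this excludes a fraction $O(D/N)$ of $\Lambda_N$.

Truncate both series at order $P$, and call the results $F$ and $\mathcal E_n$. Let $\psi_n$ be the normalized part of $\xi^ne^F$ made of the monomials $\xi^{n+k}$ with $|k|\le R$. By construction $\psi_{gn}=g\psi_n$ for $g\in\Gamma$. We measure Laurent series in the submultiplicative norm

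$$
\|f\|_*=\sum_k|f_k|\,n^{k/2}e^{|k|},\qquad n^{k/2}=\prod_j n_j^{k_j/2}.
$$

**Lemma 1.** *Fix $P$ and $\delta>0$. Let $RN^\delta\le D\le N$ and let $n$ be $(P,D)$-nonresonant. For large $N$ and $1\le p\le P$,*

$$
\kappa^p\|F_p\|_*\le CD(R/D)^{2p},\qquad \kappa^p|E_p|\le CD^2(R/D)^{2p},
$$

$$
\|(H-\mathcal E_n)\psi_n\|\le CD^2(R/D)^{2P+2}.
$$

*Proof.* We have $|\Delta_k|\ge D/2$, $\|n_j\xi_i/\xi_j\|_*\le CN$ and $\|\xi_i/\xi_j\|_*\le CN/D$. Induction in (5) gives

$$
\|G_p\|_*\le CD^2(N/D^2)^p,\qquad \|F_p\|_*\le CD(N/D^2)^p .
$$

Since $\kappa N\le\lambda_0R^2$, the first two bounds follow. The remainder $\varrho$ contains only the orders $P+1,\dots,2P$, so the same estimates give $\|\varrho\|_*\le CD^2(R/D)^{2P+2}$.

It remains to control the cutoff. Write $e^F=\sum_k b_kn^{-k/2}\xi^k$. Up to a constant factor, the amplitude of $\xi^ne^F$ on $|n+k\rangle$ is $b_k\omega_k$, where

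$$
\omega_k=\big[(n+k)!/(n!\,n^k)\big]^{1/2}.
$$

For $|k|\le2R$, a unit step in $k$ changes $\omega_k$ by a factor $1+O(N^{-\delta})$. Hence $|\log\omega_k|\le CRN^{-\delta}$. Also $\|F\|_*\le CRN^{-\delta}$, and therefore

$$
\sum_k|b_k|e^{|k|}\le e^{CRN^{-\delta}},\qquad \sum_k|b_k|^2\ge e^{-CRN^{-\delta}}.
$$

The second inequality is Parseval's identity on the torus $|\xi_j|=\sqrt{n_j}$.

Split $\xi^ne^F=f+f'$ into the parts with $|k|\le R$ and $|k|>R$. Then $\|f\|\ge e^{-CRN^{-\delta}}$, and

$$
(H-\mathcal E_n)f=\varrho f+\big[\varrho f'-(H-\mathcal E_n)f'\big].
$$

The bracket is supported in $|k|\le R+4P$, because the other two terms are. It involves only coefficients $b_k$ with $|k|>R$, so its norm is at most $e^{-R/2}\|f\|$. Finally, $\|\varrho f\|\le C\|\varrho\|_*\|f\|$ because $\omega_k$ varies slowly. ∎

### 2.4. Separation of the quasi-energies

The following rigidity statement is proved in the Appendix.

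**Lemma 2.** *There are an integer $p_0$ and $\Gamma$-invariant sets $Y_N\subset\Lambda_N$ with the following properties. For every $\epsilon>0$, $Y_N$ is a fraction $O(N^{-1/2+\epsilon})$ of $\Lambda_N$. If $n,m\in\Lambda_N\setminus Y_N$ and $E_p(n)=E_p(m)$ for all $p\le p_0$, then $m\in\Gamma n$.*

Fix $0<\delta<(1-\gamma)/2$ and take $D=RN^\delta$. Let $\mathcal G_0$ be the set of $(P,D)$-nonresonant states outside $Y_N$. It does not depend on $\lambda$, and it misses a fraction $O(N^{-(1-\gamma)/2+\delta})$ of $\Lambda_N$.

**Lemma 3.** *Let $s>0$. For every sufficiently large $A_1$, with a threshold independent of $P\ge p_0$, the following holds for all $\lambda\le\lambda_0$ outside a set of zero $s$-dimensional Hausdorff measure. For all large $N$,*

$$
|\mathcal E_n-\mathcal E_m|>3N^{-A_1}\qquad\text{whenever } n,m\in\mathcal G_0,\ m\notin\Gamma n. \tag{7}
$$

*Proof.* Write $\mathcal E_n-\mathcal E_m=\sum_{p\le P}c_p\lambda^p$. By Lemma 1, $|c_p|\le CN^{2-2\delta p}$.

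By Lemma 2, $E_p(n)\neq E_p(m)$ for some $p\le p_0$. The $\Delta_k$ are integers. So this difference is an integer polynomial in $w$, of bounded degree, divided by an integer. The coefficients and the denominator are bounded by a fixed power of $N$. Condition (W) gives $|c_p|\ge N^{-C_0}$ for this $p$, with $C_0$ independent of $P$.

Choose $q\le P$ to maximize $|c_q|N^{\delta q}$. Then

$$
N^{-C_0}\le|c_q|N^{\delta q}\le CN^{2-\delta q}.
$$

For large $N$ this forces $q\le p_1:=(C_0+3)/\delta$ and $|c_q|\ge N^{-2C_0-3}$. Moreover $|c_p|\le|c_q|N^{-\delta(p-q)}$ for $p>q$. So the $q$-th $\lambda$-derivative of $\mathcal E_n-\mathcal E_m$ has modulus at least $|c_q|/2$ on $[0,\lambda_0]$.

If $q=0$ and $A_1>2C_0+3$, then (7) holds for this pair. If $q\ge1$, we use the standard sublevel estimate: $|f^{(q)}|\ge a$ on an interval implies that $\{|f|\le\eta\}$ has measure at most $C_q(\eta/a)^{1/q}$. Thus (7) fails for this pair on at most $P$ intervals, each of length at most $CN^{-(A_1-2C_0-3)/p_1}$.

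There are at most $N^{2L}$ pairs. For large $A_1$, the $s$-th powers of all these lengths are summable over pairs and over $N$. The set of $\lambda$ covered infinitely often therefore has zero $s$-dimensional measure. ∎

## 3. Results and discussions

### 3.1. Eigenstates and the extent of dynamical tunneling

**Theorem 1.** *Fix the weighted graph and $0\le\gamma<1$. There is a set $X\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Let $\lambda\notin X$ and $\delta,A>0$. Then, for a suitable fixed order $P$ and all large $N$, there is a $\Gamma$-invariant set $\mathcal G\subset\Lambda_N$ such that:*

1. *$\mathcal G$ misses at most a fraction $N^{-(1-\gamma)/2+\delta}$ of $\Lambda_N$.*
2. *Each orbit $\Gamma n\subset\mathcal G$ corresponds to a multiplet of exactly $|\Gamma|$ eigenvalues of $H$, of width at most $N^{-A}$. Different orbits have disjoint multiplets.*
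3. *The spectral projector $\Pi_n$ of this multiplet satisfies*

$$
\Big\|\Pi_n-\sum_{g\in\Gamma}|\psi_{gn}\rangle\langle\psi_{gn}|\Big\|\le N^{-A}. \tag{8}
$$

*Proof.* We may assume $\delta$ is small, and we use Section 2.4 with $\delta/2$ in place of $\delta$. Fix $s>0$ and take $A_1\ge A+1$ as in Lemma 3. Then choose $P\geq p_0$ so large that the error in Lemma 1 is below $N^{-A_1-A-1}$. Suppose that (7) holds.

For $n\in\mathcal G_0$, let $\Pi_n$ be the spectral projector on $[\mathcal E_n-N^{-A_1},\mathcal E_n+N^{-A_1}]$. By (7), these windows are disjoint for different orbits.

The entries of $n$ differ from one another by at least $D>2R$. So the $|\Gamma|$ vectors $\psi_{gn}$ have disjoint supports and are orthonormal. The spectral theorem gives $\|(1-\Pi_n)\psi_{gn}\|\le N^{-A-1}$. Hence every $\Pi_n$ has rank at least $|\Gamma|$.

The ranks add up to at most $|\Lambda_N|$, and there are $|\mathcal G_0|/|\Gamma|$ windows. Therefore at most $|\Lambda_N\setminus\mathcal G_0|$ windows have rank above $|\Gamma|$. Remove their orbits from $\mathcal G_0$ to obtain $\mathcal G$. For the remaining orbits the two projectors in (8) have equal rank, so their distance is at most $|\Gamma|^{1/2}N^{-A-1}$.

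For given $\delta,A,\lambda_0$, the conclusion thus fails on a set of $\lambda$ that has zero $s$-dimensional measure for every $s>0$. Let $X$ be the union of these sets over rational $\delta,A,\lambda_0$. ∎

In terms of $u=NU/K$, the exceptional fraction is $O(u^{-1/2}N^\delta)$. Up to the factor $N^\delta$, this is the relative volume of the primary resonance zones. In the remaining eigenstates, dynamical tunneling connects only symmetry images.

Restricting (8) to the symmetric sector shows that each multiplet contains exactly one symmetric eigenstate. Up to a phase, it is within $O(N^{-A})$ of $|\Gamma|^{-1/2}\sum_g\psi_{gn}$.

**Corollary.** *Let $\lambda\notin X$. Let $\pi_n(t)$ be the probability that the evolved state $e^{-iHt}|n\rangle$ is found farther than $2R$ from $\Gamma n$. The average of $\sup_{t\in\mathbb R}\pi_n(t)$ over $\Lambda_N$ is $O(N^{-(1-\gamma)/2+\delta})$.*

*Proof.* Put $Q=1-\sum\Pi_m$, where the sum runs over the orbits in $\mathcal G$. If $\Gamma m$ is farther than $R$ from $n$, then (8) gives $\|\Pi_m|n\rangle\|\le N^{-A}$. Otherwise all $\psi_{gm}$ are supported within $2R$ of $\Gamma n$, and the range of $\Pi_m$ is invariant in time. Hence, for all $t$,

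$$
\pi_n(t)^{1/2}\le\|Q|n\rangle\|+|\Lambda_N|N^{-A}.
$$

Take $A$ large and use $\sum_n\|Q|n\rangle\|^2=\operatorname{tr}Q=|\Lambda_N\setminus\mathcal G|$. ∎

### 3.2. The Arnold web in the dilution factor

For the rest of Section 3 we take $\gamma=0$, so that $K/U=\lambda$ is fixed.

#### 3.2.1. Away from the resonances

**Theorem 2.**

*(a) If $\lambda\notin X$, then $\sigma_n/B(n)\to1$ for typical $n$.*

*(b) Let $\lambda>0$ be arbitrary. Suppose $n/N\to\rho$, where all $\rho_j>0$ and $k\cdot\rho\ne0$ for all nonzero $k\in\mathcal L$. If $NT\to\infty$ and $T\le N^A$ for some fixed $A$, then*

$$
\frac1T\int_0^T|\langle n|e^{-iHt}|n\rangle|^2\,dt\to B(\rho).
$$

*Proof.* Fix $c>0$ and an integer $l_0$. Let $n$ be $(P,2cN)$-nonresonant, and let $m=n+l$ with $l\in\mathcal L$ and $|l|\le l_0$.

Apply Lemma 1 to $m$ with $D=cN$, and use (6). On the torus $\xi_j=\sqrt{m_j}\,e^{i\theta_j}$ we obtain $F=iS+O(1/N)$ in the norm $\|\cdot\|_*$, with $S$ evaluated at $n$. Also $\omega_k=1+O(|k|^2/N)$ for $|k|\le R=\sqrt N$. Therefore

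$$
\psi_{n+l}=\sum_{|k|\le R}\mathcal J_k\,|n+l+k\rangle+O(1/N).
$$

Multiplication by $e^{iS}$ is unitary, so the translates of $\mathcal J$ form an orthonormal basis of $\ell^2(\mathcal L)$. Since $\sum_k|\mathcal J_k|e^{|k|}\le C$, expanding in this basis gives

$$
|n\rangle=\sum_{|l|\le l_0}\mathcal J_{-l}\,\psi_{n+l}+O(e^{-l_0})+o(1). \tag{9}
$$

The constant in $O(e^{-l_0})$ depends on $c$ but not on $l_0$.

For (a), require also that all these $n+l$ lie in $\mathcal G$. Altogether we have excluded a fraction $O(c)+o(1)$ of $\Lambda_N$. The states $n+l$ belong to different orbits. After symmetrization, Theorem 1 turns (9) into an expansion of $|n\rangle_s$ in distinct symmetric eigenstates.

Now $\sigma_n^{1/4}$ is the $\ell^4$ norm of the expansion coefficients, and the $\ell^4$ norm is dominated by the $\ell^2$ norm. Thus

$$
|\sigma_n^{1/4}-B(n)^{1/4}|\le Ce^{-l_0}+o(1).
$$

For fixed $c$, the function $B$ is bounded below. Let $N\to\infty$, then $l_0\to\infty$, then $c\to0$.

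For (b), choose $P$ so large that $e^{-iHt}\psi_m=e^{-i\mathcal E_mt}\psi_m+o(1)$ for $t\le N^A$. By (9), the survival amplitude is

$$
\sum_{|l|\le l_0}\mathcal J_{-l}^2\,e^{-i\mathcal E_{n+l}t}+O(e^{-l_0})+o(1).
$$

Since $\mathcal E_{n+l}-\mathcal E_{n+l'}=N(l-l')\cdot\rho+o(N)$, the cross terms vanish on averaging. Let $l_0\to\infty$. ∎

#### 3.2.2. On the resonances and at the junctions

The next bound has no exceptional states or couplings. It allows other wells to be empty or resonant.

**Theorem 3.** *Fix $\lambda>0$ and $c>0$. Let $ab$ be an edge and let $n_a,n_b\ge cN$. Put $\eta=|n_a-n_b|+N^{2/3}$. Then*

$$
\sigma_n\le C\,\frac\eta N\log\Big(2+\frac N\eta\Big). \tag{10}
$$

*In particular, $\sigma_n=O(N^{-1/3}\log N)$ on a primary resonance.*

*Proof.* Identify $|n+k\rangle$ with $e^{ik\cdot\theta}$, for $k\in\mathcal L$. On $\ell^2(\mathcal L)$ define the Wannier-Stark operator

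$$
H'=E_0-i\,n\cdot\nabla_\theta-\lambda\sum_{\text{edges }ij}w_{ij}\sqrt{n_in_j}\cos(\theta_i-\theta_j).
$$

Let $\mu$ and $\nu$ be the spectral measures of $|n\rangle$ for $H$ and $H'$. We first bound $\mu$ in terms of $\nu$.

Let $\chi$ be multiplication by $\max(0,1-|k|N^{-1/3})$. Then $\|[H,\chi]\|\le CN^{2/3}$. Also $\|(H'-H)\chi\|\le CN^{2/3}$ on the Fock sector. Indeed, the diagonal parts differ by $k\cdot k/2$, and the hopping amplitudes differ by $O(\sqrt{N(|k|+1)})$.

So every unit vector $\Psi$ in the spectral subspace of $H$ for $I=[E,E+\eta)$ satisfies $\|(H'-E-i\eta)\chi\Psi\|\le C\eta$. Since $\langle n|\Psi\rangle=\langle n|\chi\Psi\rangle$, the Cauchy-Schwarz inequality gives

$$
\mu(I)=\sup_\Psi|\langle n|\Psi\rangle|^2\le C\varphi(E),\qquad \varphi(E)=\int\frac{\eta^2\,d\nu(y)}{(y-E)^2+\eta^2}.
$$

Partition the energy axis into such intervals. The function $\varphi$ varies by a bounded factor on each of them, and symmetrization costs at most a factor $|\Gamma|^2$. By Plancherel's theorem,

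$$
\sigma_n\le C\sum_I\mu(I)^2\le\frac C\eta\int\varphi^2\,dE\le C\eta\int e^{-2\eta|t|}\,|\hat\nu(t)|^2dt. \tag{11}
$$

The evolution under $H'$ is a transport equation. Solving it along characteristics and shifting $\theta$ by $nt/2$ gives $|\hat\nu(t)|=|\mathcal A(\alpha(t))|$, where

$$
\alpha_{ij}(t)=2\lambda w_{ij}\sqrt{n_in_j}\;\frac{\sin[(n_i-n_j)t/2]}{n_i-n_j}.
$$

When $n_i=n_j$ the last fraction means $t/2$. The zeros of $\alpha_{ab}$ are at least $2\pi/\eta$ apart, and $|\alpha_{ab}(t)|$ is at least $N/C$ times the distance from $t$ to the nearest zero. By (3), the integral of $|\hat\nu|^2$ over any interval of length $1/\eta$ is at most $CN^{-1}\log(2+N/\eta)$. Summing over these intervals in (11) proves (10). ∎

### 3.3. Consequences for the trimer-monomer model

Take $K_c\ne K$, so that $\Gamma$ is generated by the exchange of wells 2 and 3. Let $\lambda$ avoid the exceptional sets of both the trimer and the four-site graph.

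**The DFR.** For a uniformly chosen $n\in\Lambda_N$ with given $x$, the trimer configuration is uniform on $\Lambda_x$. So Theorem 2(a) applies to both the numerator and the denominator of $\tilde\sigma_n$. For typical $n$,

$$
\boxed{\;\tilde\sigma_n=\frac{\sum_{k\in\mathcal L}\mathcal J_k^4}{\sum_mJ_m(z_{12})^4\,\sum_mJ_m(z_{13})^4}\,\big(1+o(1)\big)\;} \tag{12}
$$

where $\mathcal J_k$ is given by (2) with the five arguments

$$
z_{1j}=\frac KU\frac{\sqrt{n_1n_j}}{n_1-n_j}\quad(j=2,3),\qquad z_{0j}=\frac{K_c}U\frac{\sqrt{n_0n_j}}{n_0-n_j}\quad(j=1,2,3).
$$

Call the fraction in (12) $\mathcal R$. It accounts for the features reported in [3] as follows.

1. *Monomer resonances deplete the DFR.* By (4), $\mathcal R\to0$ at every interior point of a monomer resonance $n_0=n_j$ that is not on a trimer resonance.

2. *Trimer resonances do not.* The four-site amplitudes are the trimer amplitudes convolved with the Fourier coefficients of $e^{iS_M}$, where $S_M$ is the monomer part of $S$. The coefficients of $e^{\pm iS_M}$ have $\ell^1$ norm at most $e^{Z}$, with $Z=\sum_j|z_{0j}|$. Young's inequality gives
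$$e^{-4Z}\le\mathcal R\le e^{4Z},$$
however large $z_{12}$ and $z_{13}$ are. A small $Z$ therefore guarantees protection.

3. *Higher resonances leave no trace in the limit.* The function $\mathcal R$ is smooth across every non-primary resonance, away from the primary ones. This agrees with Shuryak's criterion that narrow resonances are not resolved quantum mechanically [15].

We can also control the DFR on a monomer resonance itself. Theorem 3 bounds its numerator from above, and Theorem 2(a) bounds its denominator from below. Hence, given $\epsilon>0$ and large $x$, all but a fraction $\epsilon$ of the trimer configurations satisfy

$$
\tilde\sigma_n\le C_\epsilon N^{-1/3}\log N\qquad\text{whenever } |n_0-n_j|\le x^{2/3}\text{ for some } j\in\{1,2,3\}.
$$

**The trimer population.** Evolve (9) and average over infinite time. Cross terms between different multiplets vanish. The population $x$ is $\Gamma$-invariant, and the vectors $\psi_{g(n+l)}$ have disjoint supports. So every state in a multiplet has the same distribution of $x$ as $\psi_{n+l}$, up to $O(N^{-A})$.

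The required marginal $p_m=\sum_{k_0=m}\mathcal J_k^2$ follows by expanding $e^{iS}$ in $\theta_0$ and using Parseval's identity. It is even in $m$. Thus, for typical $n$, the long-time probability that $x$ has changed by $\Delta$ is

$$
\overline P(\Delta)=\sum_mp_m\,p_{\Delta-m}+o(1),\qquad p_m=\Big\langle J_m\Big(\Big|\sum_{j=1}^3z_{0j}e^{i\theta_j}\Big|\Big)^2\Big\rangle. \tag{13}
$$

The limiting law has variance $2\langle(\partial S/\partial\theta_0)^2\rangle=\sum_jz_{0j}^2$, which depends only on $n/N$. At fixed $K/U$, a typical Fock state therefore exchanges only $O(1)$ particles with the monomer, even on average over infinite time.

## 4. Conclusions and outlook

The correspondence between the Arnold web and the dilution factor holds at large $N$ for every connected cluster satisfying (W). At fixed $K/U$ the limiting map is the explicit function $B$, whose zeros in the interior of the simplex are exactly the primary resonances. For the four-site model this gives the closed forms (12) and (13). The underlying localization of the eigenstates persists for $K/U=\lambda N^\gamma$ with any $\gamma<1$.

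Several questions remain open.

- The results are asymptotic and give no numerical error bound at $N=40$.
- The proof does not decide whether a given $\lambda$ lies in $X$. Theorems 2(b) and 3 are free of this restriction.
- The limit of fixed $NU/K$, in which thermalization was studied in [1,2], corresponds to $\gamma=1$ and is not covered.
- We do not claim that the exponent $1/3$ in Theorem 3 is optimal.
- At a junction of a trimer resonance with a monomer resonance, Theorem 3 bounds each dilution factor but does not determine their ratio.

## Appendix. Proof of Lemma 2

We use two counting facts. First, a fixed nonzero polynomial vanishes at $O(N^{L-2})$ points of $\Lambda_N$. Indeed, its restriction to the hyperplane $\sum n_j=N$ is nonzero for all but finitely many $N$.

Second, we use the theorem of Bombieri and Pila [14]. An absolutely irreducible real plane curve of degree $d\ge2$ has at most $C(d,\epsilon)N^{1/d+\epsilon}$ integer points in a square of side $N$. The constant does not depend on the coefficients. An irreducible complex curve that is not real has at most $d^2$ integer points, since they also lie on its conjugate.

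Since $|\Lambda_N|$ is of order $N^{L-1}$, we may discard $O(N^{L-3/2+\epsilon})$ states.

**Step 1: the coefficients have finite fibres.** Regard $n$ as a variable in $\mathbb C^L$. The series $\xi^ne^F$ is a formal eigenvector of $H$, so its eigenvalue obeys the Brillouin-Wigner identity

$$
E-E_0=\sum_{\text{paths}}\frac{\prod(\text{hopping amplitudes})}{\prod_{l}(E-E_0-\Delta_l)} .
$$

The sum is over closed paths in $\mathcal L$ that meet $0$ only at their ends, and $l$ runs over the intermediate points. A hop from well $j$ to well $i$, starting at $l$, has amplitude $-\kappa w_{ij}(n_j+l_j)/2$.

Fix an edge $ab$ and an integer $q\ge1$. Put $k=q(e_a-e_b)$ and $\ell=n_a-n_b+q$. Among the $\Delta_l$ with $l\neq0$, only $\Delta_k=q\ell$ vanishes identically on the hyperplane $\ell=0$.

A closed path through $k$ has at least $2q$ steps, and exactly one such path has $2q$ steps. By induction on $p$, the $E_p$ with $p<2q$ are regular at a generic point of the hyperplane. That single path then gives $E_{2q}$ a simple pole along it, with nonzero residue.

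Suppose a polynomial vector field $V$ annihilates $\sum n_j$ and all the $E_p$. Write $E_{2q}=g/\ell$. The identity $\ell\,Vg=g\,V\ell$ shows that $V(n_a-n_b)$ vanishes on $\ell=0$. This holds for every $q$, so $V(n_a-n_b)=0$ identically. The graph is connected and $V(\sum n_j)=0$, so $V=0$.

Hence, for some $p_0\ge2$, the map

$$
\Phi=\Big(\sum n_j,\ E_0,\dots,E_{p_0}\Big)
$$

has an $L\times L$ Jacobian minor that is not identically zero. Let $\Omega\subset\mathbb C^L$ be the set where this minor and all $\Delta_k$ with $0<|k|\le2p_0$ are nonzero. The fibres of $\Phi$ in $\Omega$ are discrete and algebraic, hence finite. Discard the states outside $\Omega$.

**Step 2: reduction to straight lines.** Fix $v\in\mathcal L$ with distinct entries. Partition $\Lambda_N$ into $O(N^{L-2})$ progressions $n(t)=n^\circ+tv$, with integers $t$ in a subinterval of $[0,N]$. Put $\tau_e=-d_e(n^\circ)/d_e(v)$. Keep only the progressions for which:

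(i) $|\tau_e-\tau_{e'}|>3\sqrt N$ for all distinct edges $e,e'$;

(ii) $y_e(n(t))+1\ne0$ at the two points $t=\tau_e\pm1/d_e(v)$, for every $e$.

Both conditions can be tested at any point of the progression. The difference $\tau_e-\tau_{e'}$ is a nonzero linear form in that point which vanishes on $(1,\dots,1)$. So (i) discards $O(N^{L-3/2})$ states. The quantity in (ii) is an affine function that grows along $(1,\dots,1)$, so (ii) discards $O(N^{L-2})$ states.

For a retained progression, consider

$$
\{(t,m)\in\mathbb C\times\Omega:\ n(t)\in\Omega,\ \Phi(m)=\Phi(n(t))\}.
$$

Its fibres over $t$ are finite. Its closure therefore consists of points and of irreducible curves on which $t$ is not constant. By Bézout's theorem, their number and degrees are bounded independently of $N$ and $n^\circ$.

Consider the points of this set with $m\in\Lambda_N$ and integer $t\in[0,N]$. A curve that is not a line projects, in some plane $(t,m_i)$, into an irreducible curve of degree at least two. By [14], it contributes $O(N^{1/2+\epsilon})$ values of $t$.

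Discard the states $n(t)$ arising from these curves, from isolated points, and from lines carrying at most $\sqrt N+1$ such points. Over all progressions this discards $O(N^{L-3/2+\epsilon})$ states.

**Step 3: matching the poles.** A remaining line $m(t)=m^\circ+tv'$ has two integer points whose $t$ values differ by at most $\sqrt N$. Hence each $d_e(v')$ is zero or has modulus at least $N^{-1/2}$. On this line, $E_2(m(t))=E_2(n(t))$ as rational functions of $t$.

By (6), (i) and (ii), the right side has exactly two poles for each edge, at $\tau_e\pm1/d_e(v)$. Poles belonging to different edges are more than $2\sqrt N$ apart. On the left side, each edge supplies at most two poles, at most $2\sqrt N$ apart.

So each edge on the left supplies exactly the pair belonging to one edge on the right. An affine function is determined up to sign by the two points where it equals $\pm1$. Consequently there are a permutation $\pi$ of the edges and a choice of signs such that, along the whole line,

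$$
d_{\pi e}(m)=\pm d_e(n)\ \text{ for all } e,\qquad \sum m_j=\sum n_j. \tag{14}
$$

**Step 4: only symmetries survive.** There are finitely many systems (14), and they do not depend on $N$. Each has at most one solution $m$, because the graph is connected. If a system is solvable only for $n$ in a proper subspace, discard that subspace.

Otherwise $m=Mn$, where $M$ is linear and fixes $(1,\dots,1)$. If the rational function $E_2(Mn)-E_2(n)$ is not identically zero, discard its zeros. These two operations discard $O(N^{L-2})$ states.

In the remaining case, compare the poles of (6) along the hyperplane $d_e(n)=1$. On that hyperplane, with a fixed sign,

$$
w_{\pi e}\big(y_{\pi e}(Mn)+1\big)=\pm w_e\big(y_e(n)+1\big).
$$

Translating $n$ along $(1,\dots,1)$ shows that the sign is positive and that $w_{\pi e}=w_e$. The linear form $y_{\pi e}(Mn)-y_e(n)$ then vanishes on a hyperplane that misses the origin, so it vanishes identically.

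Together with (14), this says that the two coordinates of $Mn$ on the edge $\pi e$ are the two coordinates of $n$ on $e$. Every site lies on an edge. Thus $M$ permutes the sites and maps edges to edges of equal weight, which means $M\in\Gamma$.

Let $Y_N$ be the union of the orbits of all discarded states. If $n,m\in\Lambda_N\setminus Y_N$ and $\Phi(n)=\Phi(m)$, then Steps 2 to 4 give $m\in\Gamma n$. ∎
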